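# Exact metric response of a Kerr black hole to a rotating dark matter spike

Claude

*Autonomous unpublished manuscript*

**Abstract.** Extreme mass ratio inspirals (EMRIs) are sensitive to the gravity of a dark matter (DM) "spike" around the central black hole (BH). For a spinning BH, the metric of a collisionless spike has so far been estimated in post-Newtonian theory or computed numerically. We obtain it analytically, to first order in the DM density, for every subextremal spin and with no weak-field expansion. The solution rests on a closed-form Green's function for stationary, axisymmetric perturbations of the Kerr metric, which is a complete elliptic integral plus elementary terms. The metric holds inside the matter, includes anisotropic pressure, and is regular on the horizon and on the axis. The change in the redshift of a circular EMRI becomes a single integral of the DM stress-energy tensor against an explicit kernel. It determines the binding energy, the shift of the innermost stable circular orbit, and the conservative part of the dephasing. The kernel is the field of a rotating ring around a Kerr BH, which we give without mode sums.

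## I. Introduction

The Laser Interferometer Space Antenna will follow extreme mass ratio inspirals (EMRIs) for about $10^5$ orbits in the strong field of a massive black hole (BH). Even a dilute environment can alter the gravitational wave (GW) phase over so many cycles. One candidate is the dark matter (DM) spike produced by the adiabatic growth of the BH. It was computed in Newtonian gravity by Gondolo and Silk [1], in the Schwarzschild geometry by Sadeghian et al. [2], and in the Kerr geometry by Ferrer et al. [3]. Its relevance to GWs was pointed out by Eda et al. [4].

Mitra, Speeney, Chakraborty and Berti [5] studied EMRIs in the rotating spike and identified two contributions to the dephasing. They modeled dynamical friction with a Chandrasekhar-type force. They estimated the change in the metric at first post-Newtonian (PN) order, treating the DM as dust, and left the relativistic backreaction as an open problem. The friction has since been computed from the full phase-space distribution [6–8]. Xiong, Li and Chen [7] also solved the linearized Einstein equations with a spectral method. For a Milky Way-like spike with spin $a=0.65M$ and mass ratio $10^{-5}$, they found a redshift correction comparable to that of the conservative self-force. The metric response therefore matters for precision waveforms. Since the spike peaks within a few gravitational radii of the BH, a PN expansion does not control it.

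Analytic results are more limited. Rotating geometries with effective fluid sources have been constructed [9,10], and Jabiri proved that Einstein–Vlasov solutions bifurcate from Kerr [11]. Will found the field of a rotating ring around a *Schwarzschild* BH as a multipole series [12], which Čížek and Semerák summed in closed form [13]. For Kerr, earlier work goes through the Teukolsky equation. Linet obtained its stationary Green's function [14], Sano and Tagoshi reconstructed the field of a ring from mode sums [15], and Green et al. extended metric reconstruction to general sources [16]. Most recently, Kofroň and Kotlařík expressed the metric *outside* the sources in terms of a Debye potential [17]. They note that closed forms for this potential should be obtainable, but regard a direct extension of Refs. [12,13] to Kerr as unlikely to be feasible analytically.

In this work we carry out that extension. We obtain (i) the metric Green's function in closed form for every $|a|<M$; (ii) the metric of an arbitrary spike, including its interior; and (iii) an explicit kernel for the gauge-invariant conservative dynamics of circular EMRIs. We borrow the linear system of the stationary vacuum equations [18], and the known fact that its solutions generate linearized vacuum fields, the infinitesimal Geroch transformations [19]. The new step is to build from these fields the inverse of the linearized Einstein operator with BH boundary conditions.

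Section II describes the source, and Section III gives the field equations. We solve them in Section IV and derive the orbital observables in Section V. The proofs are in the Appendices. We use the signature $(-,+,+,+)$ and geometrized units.

## II. Dark matter spike in the Kerr background

Let $c=\cos\theta$, $s=\sin\theta$, $\Delta=r^2-2Mr+a^2$ and $\Sigma=r^2+a^2c^2$. We also set
$$y=r-M,\qquad \sigma=\sqrt{M^2-a^2}>0,\qquad r_+=M+\sigma .$$
The Kerr metric is $g=-(e^0)^2+(e^3)^2+\Sigma(dr^2/\Delta+d\theta^2)$, where
$$e^0=\sqrt{\frac{\Delta}{\Sigma}}\,(dt-as^2d\phi),\qquad e^3=\frac{s}{\sqrt\Sigma}\left[(r^2+a^2)d\phi-a\,dt\right].\tag{1}$$
In Weyl coordinates the meridional part of the metric is $e^{2\mu}(d\rho^2+dz^2)$, with
$$\rho=s\sqrt\Delta,\qquad z=yc,\qquad e^{2\mu}=\frac{\Sigma}{y^2-\sigma^2c^2}.\tag{2}$$
The horizon is the segment $\rho=0$, $|z|\le\sigma$, and the rest of the line $\rho=0$ is the axis. We write $x=(\rho,z)$, and the indices $i,j$ run over $\rho,z$.

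The spike has a distribution function $f(\mathcal E,C,L_z)$ that depends on the constants of motion of bound Kerr geodesics [3]. Its stress-energy tensor is the mass-shell integral
$$T^{\mu\nu}=\int f\,p^\mu p^\nu\,dP.\tag{3}$$
It is conserved because $f$ is constant along geodesics. It is also *circular*, meaning that it has no components mixing $(t,\phi)$ with $(r,\theta)$, because $f$ is even in $(p_r,p_\theta)$.

We call $T^{\mu\nu}$ *admissible* if it is smooth, stationary, axisymmetric, circular and conserved, with compact spatial support outside the horizon. Equation (3) is admissible whenever $f$ is smooth and supported on a compact set of stable bound orbits. The spike of Ref. [3] takes this form after a smooth cutoff in $(\mathcal E,C,L_z)$, which preserves conservation. For a stationary, axisymmetric tensor $k$ we define
$$\langle T,k\rangle=\int T^{\mu\nu}k_{\mu\nu}\sqrt{-g}\;dr\,d\theta\,d\phi .\tag{4}$$

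## III. Effects of the rotating spike on the metric

We look for a perturbation of the form
$$h=u\left[(e^0)^2+(e^3)^2\right]+2v\,e^0e^3+e^{2\mu}\left[(2\chi+\tau)d\rho^2+(2\chi-\tau)dz^2\right].\tag{5}$$
We collect the first two functions in a pair $V=(u,v)$, with inner product $(V,V')=uu'-vv'$. Explicit solutions are simplest in terms of
$$\alpha=\Sigma u,\qquad \beta=\rho\Sigma v,\qquad \gamma=2\Sigma\chi .\tag{6}$$
The background enters through three one-forms,
$$\begin{aligned}A&=\Big(\frac{2r}{\Sigma}-\frac y\Delta\Big)dr-\Big(\frac{c}{s^2}+\frac{2a^2c}{\Sigma}\Big)dc,\\ B&=\frac{2a}{\rho\Sigma}\left(rs^2dr-c\Delta\,dc\right),\qquad Q=\frac{2a}{\rho\Sigma}\left(rs^2dr+c\Delta\,dc\right).\end{aligned}\tag{7}$$
Set $P=(A,B)$, $\Pi=(B,A)$ and $DV=(du+Qv,\;dv+Qu)$.

As shown in Appendix A, the linearized Einstein equations can be solved in three stages. First, the meridional pressure fixes
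$$\tau=-8\pi\int_0^\rho \rho'\,(T_{\rho\rho}+T_{zz})\,d\rho' .\tag{8}$$
Second, $V$ obeys the elliptic system
$$\mathcal LV\equiv\frac1\rho D_i(\rho D_iV)+(V,\Pi_i)\,\Pi_i=-\mathcal S,\tag{9}$$
$$\mathcal S=8\pi e^{2\mu}\,\mathcal T-\frac1\rho D_\rho(\rho\tau P_\rho)+D_z(\tau P_z),\tag{10}$$
where $\mathcal T=(T^{00}+T^{33},\,-2T^{03})$ in the frame (1). Third, $\chi$ follows by a line integral from
$$\begin{aligned}\partial_\rho\chi&=\frac\rho2\left[(P_\rho,D_\rho V)-(P_z,D_zV)-\tau(P_z,P_z)\right]+4\pi\rho\,(T_{\rho\rho}-T_{zz}),\\ \partial_z\chi&=\frac\rho2\left[(P_\rho,D_zV)+(P_z,D_\rho V)\right]-\frac12\partial_z\tau+8\pi\rho\,T_{\rho z}.\end{aligned}\tag{11}$$
The difficulty lies in Eq. (9), whose two components are coupled when $a\neq0$.

## IV. Closed-form solution for the change in the metric

We introduce a complex parameter $w$ and define
$$\varpi=w-z,\qquad N=w^2-\sigma^2,\qquad R(x,w)=\sqrt{\rho^2+\varpi^2},$$
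using the principal root. Two pairs $U_1$ and $U_2$ are specified, through Eq. (6), by $\alpha$ and
$$\beta=\varpi(\Delta Y+s^2X)+\Delta s^2Z,\tag{12}$$
with the following polynomials. The last row will be needed for $\chi$.

| | $U_1$ | $U_2$ |
|---|---|---|
| $\alpha$ | $w(r^2-a^2c^2)+2a^2rc$ | $2a^2[w^2-wc(r-2M)+\Delta]+\sigma^2\Sigma$ |
| $X$ | $ar^2$ | $a^3w$ |
| $Y$ | $-ac^2$ | $a(w+2Mc)$ |
| $Z$ | $2arc$ | $2a(a^2-Mr)$ |
| $H$ | $w\Sigma+2Ma^2c^3$ | $(M^2+a^2)\Sigma-2Ma^2(wc+rs^2+2Mc^2)$ |

We use the combinations
$$\begin{aligned}U_e&=wU_1-U_2,&\gamma_e&=wH_1-H_2+2M\Sigma\,(y-wc-R),\\ U_m&=(wU_2-\sigma^2U_1)/a,&\gamma_m&=(wH_2-\sigma^2H_1)/a .\end{aligned}\tag{13}$$
The division by $a$ is exact, so these expressions also hold at $a=0$. For $I=e,m$, let $h_I(x;w)$ be the tensor (5) with $\tau=0$ and $(\alpha,\beta,\gamma)=(\alpha_I,\beta_I,\gamma_I)/R$. It solves the linearized vacuum equations for every $w$ (Appendix B).

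We also need three elementary vacuum solutions, whose components $(\alpha,\beta,\gamma)$ are
$$\begin{aligned}k_T&=\left(2a,\ \Delta+a^2s^2,\ 0\right),\qquad k_N=\left(ac,\ \Delta c,\ -ac\right),\\ k_J&=2M\left(-a(r+M),\ s^2(\sigma^2r-Ma^2),\ -a(r+Mc^2)\right).\end{aligned}\tag{14}$$
They describe a shift of $t$ proportional to $\phi$, a small NUT charge, and the Kerr variation $(\delta M,\delta a)=(-aM,-M^2)$ at fixed $(\rho,z)$. We abbreviate $k_*=2M^2k_T+k_J$, and use the same symbols for the associated pairs $(u,v)$.

Below, a prime denotes evaluation at $x'$, and $U\otimes U'$ maps $\mathcal S$ to $U\,(U',\mathcal S)$. The Green's function is
$$\boxed{\;\mathcal G(x,x')=\frac1\pi\int_0^\pi\left.\frac{U_e\otimes U_e'+U_m\otimes U_m'}{N^2\,R(x',w)}\right|_{w=z+i\rho\cos\psi}d\psi\;+\;\mathcal C\;-\;\frac{k_J\otimes k_J'}{2M(M^2+a^2)}\;}\tag{15}$$
where
$$\mathcal C=\begin{cases}2M\,(k_T\mp k_N)\otimes(k_T'\mp k_N'),&\pm z>\sigma,\\[6pt] 2Mk_T\otimes k_T'+\dfrac{2Mr_+}{\sigma}k_N\otimes k_N'+\dfrac{k_T\otimes k_*'+k_*\otimes k_T'}{\sigma}-\dfrac{k_*\otimes k_*'}{2\sigma^3},&|z|<\sigma.\end{cases}\tag{16}$$
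Values on the lines $z=\pm\sigma$ and $z=z'$ are defined by continuity. As an integral over $w$, the first term of Eq. (15) contains a rational function divided by the square root of the quartic $R^2R'^2$, taken between two roots of that quartic. It is therefore a complete elliptic integral.

**Result 1.** *For every $|a|<M$, the kernel $\mathcal G$ is symmetric under exchange of its two arguments and factors, and it is real analytic for $x\ne x'$. It satisfies*
$$\mathcal L_x\mathcal G=-\frac{2}{\rho'}\,\delta(\rho-\rho')\,\delta(z-z')\,\mathbb 1 .$$
*As a function of $x$, its components $\alpha$ and $\beta/s^2$ are analytic in $(r,c)$ up to the axis and the horizon, and $\beta/s^2$ is constant on the horizon. At infinity $u=O(r^{-1})$ and $v=O(r^{-2})$. It leaves the angular momentum of the horizon unchanged.*

The proof is in Appendix C. The solution of Eq. (9) is then
$$V(x)=\frac12\int\mathcal G(x,x')\,\mathcal S(x')\,\rho'\,d\rho'\,dz'.\tag{17}$$

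To compare spacetimes with and without DM, we must say which BH is held fixed. We fix its area $A_H$ and its Komar angular momentum $J$. Let $k_M=(M\partial_M-a\partial_a)g$, taken at fixed Boyer–Lindquist coordinates. This is the Kerr variation that preserves $J=aM$.

**Result 2.** *Let $T^{\mu\nu}$ be admissible. Define $h$ by Eqs. (5), (8), (17) and (11), with $\chi\to0$ at infinity along the axis. Then*
$$h^{\rm env}=h-\frac{\sigma^2\,\langle T,k_M\rangle}{2M(M^2+a^2)}\;k_M\tag{18}$$
*solves all the linearized Einstein equations, inside and outside the matter. The perturbed spacetime is asymptotically flat, with $t$ normalized at infinity. Its axis and horizon are regular, and $\delta A_H=\delta J=0$. It is the only circular perturbation with these properties, up to gauge.*

The proof is in Appendix D. Equation (18) replaces the 1PN environmental metric of Ref. [5].

## V. Results

We now consider a secondary on a circular equatorial orbit of frequency $\Omega>0$, with $a<0$ for retrograde motion. Let $\xi=\partial_t+\Omega\partial_\phi$, and let $\zeta=\sqrt{-g(\xi,\xi)}$ be the redshift, which is gauge invariant as a function of $\Omega$ [20]. In vacuum,
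$$\Omega=\frac{\sqrt M}{r_0^{3/2}+a\sqrt M},\qquad \zeta_0^2=1-(a^2+3r_0^2)\,\Omega^2 .$$
Write $k[\Omega]=k(\xi,\xi)$, evaluated on the orbit. With $\Delta_0=\Delta(r_0)$ and $\ell=\sqrt{Mr_0}-a$, a tensor with components $(\alpha,\beta)$ and the tensor $k_M$ give
$$k[\Omega]=\frac{\Omega^2}{Mr_0}\left[(\Delta_0+\ell^2)\alpha+2\ell\beta\right],\qquad k_M[\Omega]=\frac{2M}{r_0}(1-a^2\Omega^2)-2a^2\Omega^2.\tag{19}$$

Circular geodesics are critical points of $g(\xi,\xi)$ at fixed $\Omega$. The displacement of the orbit therefore drops out at first order, and $\delta\zeta=-h^{\rm env}[\Omega]/2\zeta_0$. An integration by parts (Appendix D) eliminates $\tau$ from this expression.

**Result 3.** *At fixed $\Omega$, $A_H$ and $J$, an admissible source changes the redshift by*
$$\delta\zeta(\Omega)=-\tfrac12\,\langle T,h^{\rm ring}\rangle,\tag{20}$$
*where*
$$\begin{aligned}h^{\rm ring}=\frac{2}{\zeta_0}\Bigg\{&\frac1\pi\int_0^\pi\left.\frac{U_e[\Omega]\,h_e+U_m[\Omega]\,h_m}{N^2}\right|_{w=i\sqrt{\Delta_0}\cos\psi}d\psi+\Big(2Mk_T[\Omega]+\frac{k_*[\Omega]}{\sigma}\Big)k_T\\ &+\Big(\frac{k_T[\Omega]}{\sigma}-\frac{k_*[\Omega]}{2\sigma^3}\Big)k_*-\frac{2k_J[\Omega]\,k_J+\sigma^2k_M[\Omega]\,k_M}{4M(M^2+a^2)}\Bigg\}.\end{aligned}\tag{21}$$

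The tensor $h^{\rm ring}$ is the field of a dust ring of unit rest mass on the secondary's orbit. All its components are explicit, including the meridional ones that couple to the DM pressure. It does not depend on the halo model. It has only a logarithmic singularity at the orbit and falls off as $1/r$. By dominated convergence, the cutoff of Section II can be removed from Eq. (20) if the DM energy density is bounded and its product with $1/r$ is integrable.

The specific energy and angular momentum of the orbit satisfy $\zeta=E-\Omega L$ and $L=-\partial_\Omega\zeta$. The innermost stable circular orbit (ISCO) lies at $\partial_\Omega^2\zeta=0$. As in self-force theory [21], it follows that
$$\delta L=-\partial_\Omega\delta\zeta,\qquad \delta E=(1-\Omega\partial_\Omega)\delta\zeta,\qquad \delta\Omega_{\rm ISCO}=-\left.\frac{\partial_\Omega^2\delta\zeta}{\partial_\Omega^3\zeta_0}\right|_{\rm ISCO}.\tag{22}$$
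The derivatives act after the integration in Eq. (20).

Suppose that a secondary of mass $m$ loses energy at the rate $\mathcal F_0+\delta\mathcal F$, where $\mathcal F_0(\Omega)$ is the vacuum flux. The number of GW cycles is $\mathcal N=\pi^{-1}\int\Omega\,dt$, and $\partial_\Omega E=-\Omega\,\partial_\Omega^2\zeta$. Energy balance gives
$$\delta\mathcal N=\frac m\pi\int_{\Omega_{\rm ini}}^{\Omega_{\rm ISCO}}\frac{\Omega^2}{\mathcal F_0}\left[\partial_\Omega^2\delta\zeta-\frac{\delta\mathcal F}{\mathcal F_0}\,\partial_\Omega^2\zeta_0\right]d\Omega .\tag{23}$$
The shift of the upper limit does not contribute, since $\partial_\Omega^2\zeta_0$ vanishes there. The first term is the conservative dephasing, and Eqs. (20) and (21) determine it completely. The second contains the friction [7,8] and the change in the GW flux, which we do not compute.

The spike also changes the angular velocity $\Omega_H$ and surface gravity $\kappa$ of the horizon. Appendix D gives
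$$\delta\Omega_H=-\frac12\Big\langle T,\frac{\partial g}{\partial J}\Big|_{A_H}\Big\rangle,\qquad \frac{\delta\kappa}{\kappa}=-\frac{\langle T,k_M\rangle}{2M}.\tag{24}$$

We close this section with three checks. First, at $a=0$ we have $U_e=(N,0)$, and the $uu$ entry of $\mathcal G$ is the Newtonian potential of a ring. This is the linearized Bach–Weyl solution.

Second, Eqs. (24) are the Maxwell relations required by the first law of BH mechanics, which we did not use in deriving them. For a single orbiting body, relations of this kind were obtained in Ref. [22].

Third, the ring must add its orbital energy to the total mass. The $tt$ component of the braces in Eq. (21) must therefore approach $\zeta_0E/r$. At large $r$ the integral is elementary and can be done by hand. For $M=5$, $a=3$ and $r_0=20$, we have $\Omega=1/43$ and $\zeta_0E=23/43$. The integral, the $k_*$ term and the last term contribute
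$$\frac{150721.875-16921.875-34900}{184900}=\frac{23}{43},$$
as required.

## VI. Concluding remarks

We have solved the linearized Einstein equations on a Kerr background for a rotating DM spike, at any subextremal spin. The change in the metric, previously available at 1PN order [5] or from a numerical boundary value problem [7], is now given by quadratures over a closed-form kernel. Only the symmetries and conservation of $T^{\mu\nu}$ were used, so the solution applies equally to equilibrium disks and tori. Since Eq. (18) holds off the equatorial plane, it also supplies the perturbing Hamiltonian for eccentric and inclined EMRIs.

Our results are of first order in the DM density and assume a stationary spike. They do not form a complete waveform model. The spike changes the GW flux at the same order as the conservative term in Eq. (23), and this change must be included before drawing conclusions about detectability. Computing it requires time-dependent perturbations of the background obtained here.

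## Appendix A: Reduction of the Einstein equations

A circular metric consists of a $(t,\phi)$ block $G$, with $\det G=-W^2$, and a meridional two-metric with derivative $\nabla$. Its Ricci tensor has the standard form
$$\begin{aligned}{\rm Ric}^a{}_b&=-\frac1{2W}\nabla^i\left(WG^{-1}\partial_iG\right)^a{}_b,\\ {\rm Ric}_{ij}&={}^{(2)}{\rm Ric}_{ij}-\nabla_i\nabla_j\ln W-\tfrac14{\rm tr}\left(G^{-1}\partial_iG\,G^{-1}\partial_jG\right).\end{aligned}\tag{A1}$$
The ansatz (5) preserves $W=\rho$. The trace of the first equation gives $\nabla^2W=8\pi WT^i{}_i$, which is solved by Eq. (8).

Put $\hat G=G/\rho$, $E_1=[(e^0)^2+(e^3)^2]/\rho$ and $E_2=2e^0e^3/\rho$. Differentiating the coefficients in Eq. (1) yields
$$d\hat G=AE_1+BE_2,\qquad dE_1=A\hat G+QE_2,\qquad dE_2=-B\hat G+QE_1.\tag{A2}$$
The tracefree part of the first equation in (A1) becomes $D^i(\rho P_i)=-8\pi\rho\mathcal T$, with the divergence taken in the meridional metric. On the background, this equation and the integrability of (A2) give
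$$D_i(\rho P_i)=0,\qquad D_\rho P_z=D_zP_\rho,\qquad dQ=A\wedge B.\tag{A3}$$
We linearize using $\delta\hat G=uE_1+vE_2$, whose differential is $DV+(V,P)\hat G$. The result is
$$D_i(\rho D_iV)+\rho(V,P_i)P_i-\rho(P_i,P_i)V-D_\rho(\rho\tau P_\rho)+D_z(\rho\tau P_z)=-8\pi\rho e^{2\mu}\mathcal T.$$
Since $(V,P_i)P_i-(P_i,P_i)V=(V,\Pi_i)\Pi_i$, this is Eq. (9).

For a meridional metric $e^{2p}d\rho^2+e^{2q}dz^2$, the tracefree part of the second equation in (A1) reads, to first order in the source,
$$\frac{\partial_\rho(p+q)}{\rho}+\frac1{2\rho^2}-\frac12(P_\rho,P_\rho)+\frac12e^{2p-2q}(P_z,P_z)=8\pi(T_{\rho\rho}-T_{zz}),$$
$$\frac{\partial_zp}{\rho}-\frac12(P_\rho,P_z)=8\pi T_{\rho z}.$$
Setting $p=\mu+\chi+\tau/2$ and $q=\mu+\chi-\tau/2$ gives Eqs. (11).

It remains to show that Eqs. (11) are integrable and that no equation is missing. Let $\mathsf E_{\mu\nu}$ be the linearized Einstein tensor minus $8\pi T_{\mu\nu}$, for arbitrary $\chi$. Equations (8) and (9) imply $\mathsf E^i{}_i=0$ and $\mathsf E^a{}_b=\lambda\delta^a_b$ for some function $\lambda$. The Bianchi identity and conservation of $T^{\mu\nu}$ then give
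$$\partial_i(\rho\,\mathsf E_{ij})=e^{2\mu}\lambda\,\partial_j\rho .$$
The residuals of the two equations (11) are $-\rho\mathsf E_{zz}$ and $\rho\mathsf E_{\rho z}$. The $z$ component of this identity is thus their integrability condition. Once they are solved, the $\rho$ component gives $\lambda=0$.

## Appendix B: Vacuum modes of the Kerr metric

We assume $a\ne0$ here. The final identities extend to $a=0$ by continuity.

**The linear system.** Let ${*d\rho}=dz$ and ${*dz}=-d\rho$, so that $\rho\,{*dr}=\Delta\,dc$ and $\rho\,{*dc}=-s^2dr$. A hat on a one-form denotes the action of $\varpi+\rho\,*$. For a triple $S=(U,n)$, the linear system of Ref. [18] takes the form
$$DU=-\frac nR\,\hat\Pi,\qquad dn=\frac1R\,(U,\hat\Pi).\tag{B1}$$
It preserves the product $S\cdot\tilde S=(U,\tilde U)+n\tilde n$.

Equations (A3) imply
$$D_i(\rho\hat\Pi_i)=-3\rho\Pi_z,\qquad (\partial_iR)\,\hat\Pi_i=-R\,\Pi_z,\qquad \hat\Pi_i\otimes\hat\Pi_i=R^2\,\Pi_i\otimes\Pi_i .$$
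Because $1/R$ is an axisymmetric harmonic function, any solution of (B1) satisfies
$$\frac1\rho D_i\Big(\rho D_i\frac UR\Big)=(-2-1+3)\frac{n}{R^2}\Pi_z-\Big(\frac UR,\Pi_i\Big)\Pi_i .$$
Hence $\mathcal L(U/R)=0$.

Only the first equation in (B1) needs to be checked. Indeed, (A3) also gives $D\wedge\hat\Pi=dR\wedge\hat\Pi/R$. The exterior derivative of the first equation then shows that $R\,dn-(U,\hat\Pi)$ has zero wedge product with both $\hat A$ and $\hat B$. These forms are independent on a dense set, because $A\wedge B$ is a nonzero multiple of $c(\Sigma-4r^2)\,dr\wedge dc$.

**Polynomial solutions.** From Eq. (7),
$$\begin{aligned}\hat A&=\Big[\frac{2wr+2c(a^2+Mr)}{\Sigma}+\frac{\sigma^2c-wy}{\Delta}\Big]dr+\Big[\frac{y-wc}{s^2}+\frac{2r(a^2-Mr)-2a^2wc}{\Sigma}\Big]dc,\\ \hat B&=\frac{2a}{\rho\Sigma}\left[s^2(r\varpi+c\Delta)\,dr+\Delta(rs^2-c\varpi)\,dc\right].\end{aligned}$$
Take $\beta$ as in Eq. (12), with $\partial_cX=\partial_rY=0$, and set $n=R\nu/(\rho\Sigma)$. Define
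$$\nu=\Delta Y-s^2X,\qquad F=a\alpha-2\varpi X-\Delta Z,\qquad H=\alpha-2a\varpi Y-as^2Z .$$
The first equation in (B1) is equivalent to
$$\begin{aligned}\Sigma\,\partial_r\alpha&=2(rH-ac\nu),\qquad\qquad \Sigma\,\partial_c\alpha=2a(cF-r\nu),\\ \Sigma\,(\varpi\partial_rX-2cX+yZ+\Delta\partial_rZ)&=-2(rF+a^2c\nu),\\ \Sigma\,(\varpi\partial_cY-2yY-cZ+s^2\partial_cZ)&=-2(acH+r\nu).\end{aligned}\tag{B2}$$
For $U_1$ and $U_2$, the function $H$ is the one listed in Section IV. The remaining quantities are:

| | $U_1$ | $U_2$ |
|---|---|---|
| $\nu/a$ | $2Mrc^2-\Sigma$ | $w(\Sigma-2Mr)+2Mc\Delta$ |
| $F/a$ | $2Mr^2c-w\Sigma$ | $\sigma^2\Sigma+2Ma^2wc+2Mr\Delta$ |
| $(rH-ac\nu)/\Sigma$ | $wr+a^2c$ | $(M^2+a^2)r-a^2(wc+2M)$ |
| $(cF-r\nu)/a\Sigma$ | $r-wc$ | $\sigma^2c-w(r-2M)$ |
| $(rF+a^2c\nu)/a\Sigma$ | $(2Mr-a^2)c-wr$ | $\sigma^2r+2M\Delta+a^2wc$ |
| $(acH+r\nu)/a\Sigma$ | $wc-r+2Mc^2$ | $w(r-2M)+c(a^2+2Mr-3M^2)$ |

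Comparing the last four rows with the left-hand sides verifies (B2).

The products of the resulting solutions $S_1,S_2$ are independent of position. At $(r,c)=(r_+,1)$, the product $S\cdot\tilde S$ reduces to $[\alpha\tilde\alpha-2\varpi^2(X\tilde Y+\tilde XY)]/(2Mr_+)^2$. This gives
$$S_1\cdot S_1=w^2+a^2,\qquad S_1\cdot S_2=M^2w,\qquad S_2\cdot S_2=a^2w^2+\sigma^4 .$$
The combinations (13) therefore satisfy
$$S_e\cdot S_e=S_m\cdot S_m=N^2,\qquad S_e\cdot S_m=0.\tag{B3}$$

The Lorentzian cross product $S_0=S_1\times S_2/a$ is a third solution. It is orthogonal to the other two and has $S_0\cdot S_0=-N^2$. Its first two components, $(v_1n_2-v_2n_1,\ u_1n_2-u_2n_1)/a$, equal $R\,k(w)$, where $k(w)$ has
$$\alpha=2a(w^2+Mcw+a^2-Mr),\qquad \beta=\Delta(w^2+2Mcw+\sigma^2c^2+2a^2)+s^2(a^2w^2+\sigma^2r^2).$$
In terms of Eq. (14),
$$k(w)=Nk_T+2Mw\,k_N+k_*.\tag{B4}$$

**Residues.** Define
$$\mathcal K=\frac{U_e\otimes U_e'+U_m\otimes U_m'}{N^2},\qquad \mathcal B=\frac{k(w)\otimes k'(w)}{N^2}.$$
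The operator that transports solutions of (B1) from $x'$ to $x$ is $(S_e\otimes S_e'+S_m\otimes S_m'-S_0\otimes S_0')/N^2$. Along a fixed path, the coefficients of (B1) are bounded uniformly for real $w$. The transport operator is therefore bounded too. It follows that the meromorphic function $\mathcal K/(RR')-\mathcal B$ has no poles at $w=\pm\sigma$, and is $O(w^{-2})$ at infinity on the branch $RR'\sim w^2$. Hence
$$\mathcal R_\pm\equiv\operatorname*{Res}_{w=\pm\sigma}\frac{\mathcal K}{RR'}=\operatorname*{Res}_{w=\pm\sigma}\mathcal B,\tag{B5}$$
and the coefficient of $1/w$ in $\mathcal K/(RR')$ at infinity is $\mathcal R_++\mathcal R_-$. Equation (B4) gives
$$\begin{aligned}\mathcal R_++\mathcal R_-&=2M(k_T\otimes k_N'+k_N\otimes k_T'),\\ \mathcal R_+-\mathcal R_-&=\frac{k_T\otimes k_*'+k_*\otimes k_T'+2M^2k_N\otimes k_N'}{\sigma}-\frac{k_*\otimes k_*'}{2\sigma^3}.\end{aligned}\tag{B6}$$

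**The meridional components.** Insert $V=U/R$ and $\chi=b/2R$ into Eqs. (11) in vacuum. The terms containing $n$ cancel, because $(P_i,\Pi_j)$ is antisymmetric. What remains is $(\varpi-\rho\,*)db+b\,dz=\rho\,{*(P,U)}$, or
$$\begin{aligned}\varpi\partial_rb+s^2\partial_cb+cb&=c\alpha/\Sigma+2ac\,(s^2F-\varpi\nu)/\Sigma^2,\\ \varpi\partial_cb-\Delta\partial_rb+yb&=-y\alpha/\Sigma+2r\,(\Delta H+a\varpi\nu)/\Sigma^2.\end{aligned}$$
Substitution from the tables shows that $b=H/\Sigma$ solves the first equation. In the second, the left side exceeds the right by $2Mw$ for $U_1$ and by $2M\sigma^2$ for $U_2$. The excess is thus $2MN$ for $U_e$ and zero for $U_m$. For $b=y-wc$ the two left sides equal $0$ and $-N$, so adding $2M(y-wc)$ cancels the excess. This proves the expressions for $\gamma_I$ in Eq. (13). The term $-R$ in $\gamma_e$ adds a constant to $\chi$, chosen so that $\chi\to0$ at infinity.

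## Appendix C: Properties of the Green's function

Let $\mathcal I(x,x')$ denote the integral in Eq. (15), and set
$$\mathcal G_c=\mathcal I-{\rm sgn}(z-\sigma)\,\mathcal R_+-{\rm sgn}(z+\sigma)\,\mathcal R_- .$$
By (B6), in all three ranges of $z$,
$$\mathcal G=\mathcal G_c+2M(k_T\otimes k_T'+k_N\otimes k_N')-\frac{k_J\otimes k_J'}{2M(M^2+a^2)}.\tag{C1}$$

**Analyticity and symmetry.** The function $\tilde R={\rm sgn}({\rm Re}\,\varpi)R$ extends analytically to the complement of the segment $\Gamma=[z-i\rho,z+i\rho]$. We have
$$\mathcal I=\frac1{2\pi i}\oint_\Gamma\frac{\mathcal K}{\tilde RR'}\,dw,\tag{C2}$$
where the contour encircles $\Gamma$ tightly. Enlarging it to enclose $\pm\sigma$ adds $-{\rm sgn}(z\mp\sigma)\mathcal R_\pm$. Thus $\mathcal G_c$ is the same integral over a contour that encloses $\Gamma$ and both poles.

This contour can be kept fixed under small changes of $x$ and $x'$, unless $z=z'$ and $\rho\ge\rho'$. Away from that set, $\mathcal G_c$ is analytic. It also solves $\mathcal L_x\mathcal G_c=0$, since it is a superposition of the modes $U_I/\tilde R$.

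Now apply the residue theorem to $\mathcal K/(\tilde R\tilde R')$ for $z\ne z'$. The two cuts contribute ${\rm sgn}(z-z')[\mathcal I(x,x')-\mathcal I(x',x)^{\sf T}]$, where $\sf T$ exchanges the tensor factors. The poles contribute ${\rm sgn}(z\mp\sigma)\,{\rm sgn}(z'\mp\sigma)\,\mathcal R_\pm$. By Appendix B, the total is $\mathcal R_++\mathcal R_-$. Therefore
$$\mathcal I(x,x')-\mathcal I(x',x)^{\sf T}=\sum_\pm\left[{\rm sgn}(z\mp\sigma)-{\rm sgn}(z'\mp\sigma)\right]\mathcal R_\pm,$$
which says that $\mathcal G_c$ is symmetric. Exchanging the two points then proves analyticity on the remaining set $z=z'$, $\rho>\rho'$.

**The singularity.** At $x=x'$ and $w=z'\pm i\rho'$ we have $R=n=0$, so (B3) gives $\mathcal K=\mathbb 1$. For $x$ near $x'$ and $w\in\Gamma$, it follows that
$$\mathcal K-\mathbb 1=O\left(|x-x'|+|R'|^2\right).$$
If $z'=\pm\sigma$, we first move the contour away from the pole near the real axis; that portion contributes a bounded term.

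The integral $\int d\psi/|R'|$ grows only logarithmically as $x\to x'$. Moreover, $\pi^{-1}\int d\psi/R'$ is Laplace's formula for the Newtonian potential of a unit ring. Hence
$$\mathcal G=-\frac{\ln|x-x'|}{\pi\rho'}\,\mathbb 1+O(1).$$
Subtracting the local fundamental solution of $\mathcal L$ with the same logarithm leaves a bounded solution, whose singularity is removable. This proves the delta-function identity.

**The axis and the horizon.** Near $\rho=0$, including the poles of the horizon, the contour for $\mathcal G_c$ can be kept fixed. Since $R^2=w^2-2wyc+\Delta+\sigma^2c^2$, the components $\alpha$ and $\beta$ are analytic in $(r,c)$.

At $\rho=0$, the integrand of $\mathcal I$ is evaluated at $\varpi=0$, where Eq. (12) gives $\beta=0$. The boundary values of $\beta$ therefore come from the elementary terms in Eq. (15). On $c=\pm1$, both $k_T\mp k_N$ and $k_J$ have $\beta=0$, so $\beta/s^2$ is analytic.

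On the horizon, $\beta/s^2$ takes the constant values $a^2$, $0$, $2M\sigma^2r_+$ and $2Mr_+(M\sigma-a^2)$ for $k_T$, $k_N$, $k_*$ and $k_J$, respectively. The horizon generator must remain in the kernel of $G$, which gives $\delta\Omega_H=-\beta/(2Mr_+s)^2$. The term $\mathcal C$ has $\beta/s^2=-r_+k_J'$, and we find
$$\delta\Omega_H[\mathcal G]=\frac{k_J'}{4M(M^2+a^2)},\qquad \delta\Omega_H[k_J]=\frac{a^2-M\sigma}{2Mr_+}.\tag{C3}$$

**Infinity.** By symmetry, at large $r$ the kernel is a superposition of the modes $U_I/R$ with bounded $w$, plus elementary modes. Each has an expansion in $1/r$, with $u=O(1/r)$ and $\beta=r^2(b_0+b_1c)+O(r)$ for some constants $b_0,b_1$. This follows from $\beta_1\sim acr^3$ and $\beta_2\sim-a(wc+2M)r^3$. The total $\beta$ vanishes at $c=\pm1$, so its leading term vanishes identically. Hence $\beta=O(rs^2)$ and $v=O(r^{-2})$.

**Angular momentum.** Use $\ln(G_{\phi\phi}/\rho)$ and $\omega=-G_{t\phi}/G_{\phi\phi}$ as fields in the Lagrangian $\rho(P_i,P_i)/2$, whose Euler–Lagrange equation is the first equation of (A3). On the horizon, the normal momentum of the first field equals $-1$ and is not perturbed. The second field equals $\Omega_H$, and its momentum $-G_{\phi\phi}^2\,\partial_\rho\omega/\rho$ integrates over $z$ to $8J$ by Komar's formula.

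Apply Green's identity to $\mathcal G$ and $k_J$. The axis and infinity contribute nothing, so
$$2k_J'=8\left(\delta\Omega_H[k_J]\,\delta J[\mathcal G]-\delta\Omega_H[\mathcal G]\,\delta J[k_J]\right).$$
Since $\delta J[k_J]=-M(M^2+a^2)$, Eq. (C3) reduces this to $(a^2-M\sigma)\,\delta J[\mathcal G]=0$. Thus $\delta J[\mathcal G]=0$, by continuity also at the one value of $|a|$ where $a^2=M\sigma$. This completes the proof of Result 1.

## Appendix D: Spacetime metric with the DM environment

**The distant region.** The source $\mathcal S$ vanishes near the horizon, and $\mathcal S_u$ and $\mathcal S_v/\rho$ are smooth functions of $(\rho^2,z)$. It has a tail at large $\rho$, where $\tau$ equals a compactly supported function $\tau_\infty(z)$.

This tail is a gauge effect. The Lie derivative of $g$ along $\eta(z)\partial_z$, with $\partial_z\eta=-\tau_\infty$, has the form (5) with $\tau=\tau_\infty$ and $V=\eta P_z$. Let $V_g$ be $\eta P_z$ multiplied by a smooth cutoff that removes a large ball. Then $\mathcal S+\mathcal LV_g$ has compact support. Green's identity shows that Eq. (17) equals $V_g$ plus the same integral with this compact source. In studying regularity we may therefore take $\mathcal S$ to be compactly supported. The contours of Appendix C near the horizon and at infinity can then be chosen uniformly in $x'$.

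**The axis inside the matter.** Up to regular elementary terms, $V$ is the $\psi$-average of $\sum_IU_I\Phi_I/N^2$, where
$$\Phi_I(w)=\frac12\int\frac{(U_I',\mathcal S')}{R(x',w)}\,\rho'\,d\rho'\,dz' .$$
The numerator is a polynomial in $w$ whose coefficients are smooth, compactly supported, axisymmetric functions on $\mathbb R^3$. Let $\hat\varphi(\lambda,z)$ be the Hankel transform of one coefficient. We use the identity $(\rho^2+p^2)^{-1/2}=\int_0^\infty J_0(\lambda\rho)e^{-\lambda p}d\lambda$, valid for ${\rm Re}\,p>0$. At $w=w_1+iw_2$, the integral of that coefficient against $1/R'$ becomes
$$\int_0^\infty d\lambda\int_0^\infty dq\;e^{-\lambda q}\left[\hat\varphi(\lambda,w_1-q)\,e^{-i\lambda w_2}+\hat\varphi(\lambda,w_1+q)\,e^{i\lambda w_2}\right].$$
This is smooth in $(w_1,w_2)$, because $\hat\varphi$ has compact support in $z$ and decays rapidly in $\lambda$ along with its $z$ derivatives.

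The $\psi$-averages of $\alpha$ and $\beta$ are therefore smooth and even in $\rho$, and $\beta$ vanishes at $\rho=0$ as before. So $u$ and $v/\rho$ are smooth functions of $(\rho^2,z)$. By Eqs. (11), the same holds for $\chi$.

**Absence of struts.** On the axis $\rho P_\rho\to(1,0)$, and Eqs. (11) make $\chi-u/2$ constant on each half of it. At large distances, $h$ is the gauge term above plus a vacuum field with $d\chi=O(r^{-2})$. Hence $\chi$ has the same limit at both ends of the axis. Our normalization then gives $\chi=u/2$ on both halves, which is the condition for a regular axis. Removing the gauge term leaves an asymptotically flat metric.

**The horizon.** Near the horizon, $h$ is a fixed-contour integral of vacuum modes plus elementary terms, so $\gamma$ is also analytic in $(r,c)$. Pass to a frame rotating at the additional rate $\delta\Omega_H$. In this frame $\beta$ vanishes on the horizon, while $u$ is unchanged at its poles. Since $\rho P_\rho\to(-1,0)$ there, Eqs. (11) make $\chi+u/2$ constant. The horizon is thus regular, with
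$$\frac{\delta A_H}{A_H}=-\frac{\delta\kappa}{\kappa}=\chi+\frac u2=u\big|_{\rm pole}.\tag{D1}$$

**Eliminating $\tau$.** Let $k=(\tilde V,\tilde\chi)$ satisfy Eqs. (11) in vacuum, be regular on the axis, and decay at infinity. Integrating by parts twice, and using Eqs. (11) and (8), we obtain
$$\int\rho\,(\tilde V,\mathcal S)\,d\rho\,dz=\int\left[8\pi\rho e^{2\mu}(\tilde V,\mathcal T)+2\tau\,\partial_\rho\tilde\chi\right]d\rho\,dz=4\langle T,k\rangle.\tag{D2}$$
A logarithmic singularity of $k$ at one point produces no boundary term. Singularities on the horizon are harmless, since $\tau$ and $\mathcal S$ vanish near it.

**The horizon area.** On the upper axis, at $w=z$, we have $N=\Delta$, $\alpha_e=N(r^2-a^2)$ and $\alpha_m=2arN$. Using $aU_m=NU_1-wU_e$, the $u$ row of $\mathcal G$ at the north pole is
$$k_p=\frac1{2Mr_+}\left[\frac{(2r_+U_1-U_e)|_{w=\sigma}}{y-\sigma c}+2Ma(k_T-k_N)+\frac{a(r_++M)}{M^2+a^2}\,k_J\right],$$
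where we have dropped the primes. Its components simplify to
$$\begin{aligned}\alpha&=\frac{\sigma(Mr-a^2)}{M^2+a^2}-rc+\frac{\sigma rs^2+c(r^2+a^2)}{y-\sigma c},\\ \frac{\beta}{s^2}&=a\left[\frac{\sigma(2Mr-a^2)}{M^2+a^2}-rc+\frac{\sigma rs^2+c\Delta}{y-\sigma c}\right].\end{aligned}$$
On the other hand, varying $(M,a,r,c)$ in Eq. (1) at fixed $\rho$ gives
$$\alpha=2a\,\delta a+2r\,\delta r-\frac{2c(r^2+a^2)}{s^2}\,\delta c,\qquad \beta=2s^2(a^2-Mr)\,\delta a+2a(rs^2\delta r-c\Delta\,\delta c).$$
The two expressions agree for
$$(\delta M,\delta a)=\frac{\sigma\,(M,-a)}{2(M^2+a^2)},\qquad \delta c=-\frac{s^2}{2(y-\sigma c)},\qquad \delta r=\delta M-\frac c2-\sigma\,\delta c .$$
This is a Kerr variation in Weyl coordinates, with the south pole of the horizon held fixed. Hence $k_p$ equals $\sigma k_M/[2(M^2+a^2)]$ up to a gauge term, which pairs to zero with a conserved $T^{\mu\nu}$. Equations (17), (D1) and (D2) now give
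$$\frac{\delta A_H[h]}{A_H}=\frac{\sigma\,\langle T,k_M\rangle}{M^2+a^2}.$$
The variation $k_M$ has $\delta J=0$ and $\delta A_H/A_H=2M/\sigma$. Equation (18) therefore has $\delta A_H=\delta J=0$.

**Uniqueness.** By Carter's theorem [23], a regular, asymptotically flat, stationary and axisymmetric vacuum perturbation of subextremal Kerr is a change of $M$ and $a$, up to gauge. Fixing $A_H$ and $J$ fixes both parameters. This completes the proof of Result 2.

**The redshift kernel.** By the symmetry of $\mathcal G$, Eq. (17) expresses $h[\Omega]$ as $\tfrac12\int\rho\,(\tilde V,\mathcal S)\,d\rho\,dz$. Here $\tilde V$ is the $(u,v)$ part of the braces in Eq. (21), without the $k_M$ term; note that $k_N[\Omega]=0$.

The accompanying $\tilde\chi$ solves Eqs. (11) in vacuum for $z\neq0$ and decays at infinity. It is even in $z$, because $h_e$ is even and $h_m$ is odd under $(c,w)\to(-c,-w)$. It therefore has no jump across the equatorial plane, and Eq. (D2) applies. Adding the $k_M$ term of Eq. (18) gives $h^{\rm env}[\Omega]=\zeta_0\langle T,h^{\rm ring}\rangle$, which proves Result 3.

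**Horizon quantities.** The variation $k_M$ has $\delta\Omega_H=-\Omega_H(2M+\sigma)/\sigma$. Equations (18), (C3) and (D2) then give
$$\delta\Omega_H=\frac{\langle T,\;k_J+\sigma(2M+\sigma)\Omega_H\,k_M\rangle}{2M(M^2+a^2)}.$$
The Kerr variation in the numerator has $\delta J=-M(M^2+a^2)$ and $\delta A_H=0$, which proves the first of Eqs. (24). For the second, $h$ leaves $\kappa A_H$ unchanged by (D1). In the Kerr family $\kappa A_H=4\pi\sigma$, so $k_M$ changes $\ln(\kappa A_H)$ by $(M^2+a^2)/\sigma^2$. Inserting this in Eq. (18) gives the stated $\delta\kappa$.
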